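\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bF}{\mathbb F}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\AG}{AG}
\newcommand{\elem}{\varepsilon}
\newcommand{\con}{/}

\begin{document}
\sloppy
\title[Nearly representable restrictions]{Dense matroids with no long line minor are nearly representable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Fix an integer $\ell \ge 2$ and a real number $\delta>0$. We prove that every rank-$r$ matroid with no $U_{2,\ell+2}$-minor has a restriction, containing a proportion $\Omega(r^{-3})$ of its elements, that becomes representable over a field of order at most $\ell$ once at most $\delta r$ elements are contracted. No assumption on density or connectivity is needed. It follows that a simple matroid of this kind can be partitioned into $e^{O(\sqrt{r\log r})}$ representable restrictions. It also follows that these matroids satisfy a form of the sphere-packing bound for linear codes: if every circuit has at least $\delta r$ elements, then there are $O(r^4)$ elements in all.
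\end{abstract}
\maketitle

\section{Introduction}

For an integer $\ell \ge 2$, let $\cU(\ell)$ be the class of matroids with no $U_{2,\ell+2}$-minor. Call a matroid \emph{$\ell$-representable} if it is $\GF(q)$-representable for some prime power $q \le \ell$. Every $\ell$-representable matroid is in $\cU(\ell)$. Our main result is an approximate converse:

\begin{theorem}\label{main}
For each integer $\ell \ge 2$ and each $\delta>0$ there is a constant $c$ with the following property. If $M \in \cU(\ell)$ has rank $r \ge 1$, then there are sets $I \subseteq X \subseteq E(M)$ such that $|I| \le \delta r$, $|X| \ge |M|/(cr^3)$, and $(M|X)\con I$ is $\ell$-representable.
\end{theorem}

The set $I$ can be made as small as we like, at a cost in the size of $X$:

\begin{theorem}\label{main2}
For each integer $\ell \ge 2$ there is a constant $c$ with the following property. If $1 \le s \le r$ and $M \in \cU(\ell)$ has rank at most $r$, then there are sets $I \subseteq X \subseteq E(M)$ such that $|I| \le s$, $|X| \ge (2r)^{-cr/s}|M|$, and $(M|X)\con I$ is $\ell$-representable.
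\end{theorem}

A long line of work shows that dense members of $\cU(\ell)$ behave like matroids over finite fields. Kung [\ref{kung}] bounded their number of points. The Growth Rate Theorem [\ref{gk},\,\ref{gkw}] finds a projective geometry minor in each member of superquadratic density. Geelen and Nelson [\ref{line}] proved that the densest members of large rank are projective geometries, and Nelson [\ref{denser}] determined the minors forced by exceeding the density of a projective geometry. These results either concern the very densest matroids or produce a geometry of fixed rank. The closest structural result we know of, due to Geelen and Nelson [\ref{spanning}], describes the whole matroid but assumes that it has a spanning projective geometry restriction.

Theorem~\ref{main} instead finds linear structure on a polynomial fraction of the elements of an arbitrary member of $\cU(\ell)$. We do not know whether the set $I$ and the factor $r^3$ can be dispensed with.

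\subsection*{Restrictions and circuits}

Our first consequence involves no contraction at all.

\begin{theorem}\label{partition}
For each integer $\ell \ge 2$ there is a constant $c$ such that the ground set of every simple matroid in $\cU(\ell)$ of rank at most $r$, where $r \ge 2$, can be partitioned into at most $e^{c\sqrt{r\log r}}$ sets, each giving an $\ell$-representable restriction.
\end{theorem}

Thus, in any subclass of $\cU(\ell)$ that is closed under restriction, the maximum size of a simple member of rank at most $r$ is attained by an $\ell$-representable member, up to a factor $e^{o(r)}$. Exponential extremal bounds for finite fields therefore extend to $\cU(\ell)$ with the same base, even when their proofs use linear algebra. The difficulty of making such extensions is discussed by Frederickson and Yepremyan [\ref{fy}, Section 8.3].

The second consequence concerns short circuits. By the sphere-packing bound, a rank-$r$ $\GF(q)$-representable matroid with no circuit of size at most $2t$ has at most $tq^{r/t}$ elements. The proof adds vectors, and so says nothing about $\cU(\ell)$. There, contracting elements and applying Kung's bound gives an estimate that stays exponential in $r$ even when every circuit has size at least $r/2$. We obtain a polynomial bound:

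\begin{theorem}\label{girth}
Let $\ell \ge 2$ be an integer.
\begin{enumerate}
\item For each $\delta>0$ there is a constant $c$ such that every simple rank-$r$ matroid in $\cU(\ell)$ with no circuit of size less than $\delta r$ has at most $cr^4$ elements.
\item There is a constant $c$ such that, for $3 \le g \le r+1$, every rank-$r$ matroid in $\cU(\ell)$ with no circuit of size less than $g$ has at most $(2r)^{cr/g}$ elements.
\end{enumerate}
\end{theorem}

The Gilbert--Varshamov construction gives binary examples with $2^{\Omega(r/g)}$ elements, so the second bound is best possible up to a factor $O(\log r)$ in the exponent. We expect the truth in the first part to be $O(r)$, but have not proved this.

\section{The Main Result}

This section proves Theorems~\ref{main} and~\ref{main2}. We first find a projective geometry of bounded rank, in a contraction of $M$, whose points are large parallel classes. One of these classes will be $X$, and the others will be used to give it coordinates. If this fails, it fails in a minor of bounded rank. We record the failure and try again with a new geometry. After boundedly many failures we can pass to a larger field, and this too can happen only boundedly often.

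Our notation follows Oxley [\ref{oxley}], and $\elem(M)$ is the number of points of $M$. The integer $\ell \ge 2$ is fixed, all constants may depend on it, and $q,q'$ denote prime powers that are at most $\ell$. In this section we keep contracted elements as loops, so that $M \con C$ has ground set $E(M)$. We write $r_M(A \mid C)$ for $r_{M \con C}(A)$. The sets $A$ and $C$ are \emph{skew} if $r_M(A \mid C) = r_M(A)$, in which case $(M\con C)|A = M|A$.

We use four known results. The first is a weak form of Kung's bound [\ref{kung}].

\begin{theorem}\label{kungthm}
If $M \in \cU(\ell)$, then $\elem(M) \le \ell^{r(M)}$.
\end{theorem}

The second is the Growth Rate Theorem [\ref{gkw}], applied to the class of matroids in $\cU(\ell)$ without the stated minors.

\begin{theorem}\label{grt}
For each $n \ge 2$ there is a constant $\alpha$ such that, for all $M \in \cU(\ell)$ and all $q$:
\begin{enumerate}
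\item if $\elem(M) > \alpha\, r(M)^2$, then $M$ has a $\PG(n-1,q')$-minor for some $q'$;
\item if $\elem(M) > \alpha\, q^{r(M)}$, then $M$ has a $\PG(n-1,q')$-minor for some $q' > q$.
\end{enumerate}
\end{theorem}

The third is the matroidal density Hales--Jewett theorem [\ref{dhjpaper}].

\begin{theorem}\label{dhj}
Let $n \ge 2$ and $\beta>0$. Every $M \in \cU(\ell)$ of sufficiently large rank with $\elem(M) \ge \beta q^{r(M)}$ has an $\AG(n,q)$-restriction, or a $\PG(n,q')$-minor with $q'>q$.
\end{theorem}

The fourth is the strengthening of Tutte's linking theorem by Geelen, Gerards and Whittle [\ref{planar}]; see also [\ref{oxley}, Section 8.5]. Here $\lambda_M(A) = r_M(A) + r_M(E(M)-A) - r(M)$.

\begin{theorem}\label{linking}
Let $S$ and $Q$ be disjoint sets in a matroid $M$, and let $\kappa$ be the minimum of $\lambda_M(A)$ over $S \subseteq A \subseteq E(M)-Q$. Then $M$ has a minor $N$ on $S \cup Q$ with $N|S = M|S$, $N|Q = M|Q$ and $\lambda_N(S) = \kappa$.
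\end{theorem}

We also use the fundamental theorem of projective geometry: any two $\GF(q)$-representations of $\PG(n-1,q)$ in spaces of dimension $n \ge 3$ differ by a semilinear bijection and a rescaling of vectors. This remains true when loops and parallel elements are added.

The \emph{$q$-height} of a set $S$ in a matroid $N$ is the largest $h$ for which there are sets $\varnothing = S_0 \subseteq S_1 \subseteq \dots \subseteq S_h \subseteq S$ such that no $(N \con S_{i-1})|S_i$ is $\GF(q)$-representable. It depends only on $N|S$. This notion, and the idea of the next lemma, come from the `stacks' and projections studied by Geelen and Nelson [\ref{exp},\,\ref{stacks}].

\begin{lemma}\label{stack}
For each $n \ge 2$ there is an integer $h$ with the following property. Suppose that $N \in \cU(\ell)$ has a spanning set $R$ with $N|R \cong \PG(m-1,q)$, where $m \ge h+2$, and that $E(N)$ has $q$-height at least $h$. Then $(N\con C)|R' \cong \PG(n-1,q')$ for some $C \subseteq E(N)$, $R' \subseteq R$ and $q'>q$.
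\end{lemma}
\begin{proof}
Let $\alpha$ be given by Theorem~\ref{grt}, choose $j \ge 1$ with $2^{j-2} > \alpha$, and let $h = 2j$. Let $S_0,\dots,S_h$ witness the height. Let $K$ be a maximal set with $\cl_N(K) \cap R = \varnothing$. By maximality, every nonloop of $N \con K$ is parallel in $N \con K$ to an element of $R$.

Suppose that $r_N(K) < j$. Let $F_i = R \cap \cl_N(S_i \cup K)$, so that $N \con (F_i \cup K) = N \con (S_i \cup K)$. Each of the non-increasing sequences $r_N(K \mid S_i)$ and $r_N(K \mid F_i)$ decreases at most $j-1$ times, so there is some $i \ge 1$ at which neither decreases. For this $i$,
\begin{align*}
(N\con S_{i-1})|S_i &= (N \con (S_{i-1} \cup K))|S_i, \\
(N\con F_{i-1})|F_i &= (N \con (S_{i-1} \cup K))|F_i.
\end{align*}
The second matroid is $\GF(q)$-representable, as $F_i \subseteq R$. In $N \con (S_{i-1} \cup K)$, each element of $S_i$ is a loop or is parallel to an element of $F_i$. Hence the first matroid is $\GF(q)$-representable too, a contradiction.

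So $K$ has a subset $K'$ of rank $j$. No element of $R$ is a loop of $N \con K'$. Say that a line of $N|R$ \emph{collapses} if it has rank $1$ in $N \con K'$. Take a maximal family of mutually skew collapsing lines, of size $a$ say, and let $A$ be the flat of $N|R$ that they span. Then $2a = r_N(A) \le r_N(A \cup K') \le a+j$, so $r_N(A \cup K') \le 2j$. By maximality, every collapsing line meets $A$. Therefore every element of $R$ that is parallel in $N \con K'$ to another element of $R$ lies in $\cl_N(A \cup K')$, and there are at most $q^{2j}$ such elements. The matroid $(N \con K')|R$ thus has rank $m-j$ and at least $q^{m-1} - q^{2j} \ge q^{m-2} > \alpha q^{m-j}$ points. The result follows from Theorem~\ref{grt}.
\end{proof}

The next lemma moves a set of bounded rank into the span of a geometry. As in [\ref{denser}], the geometry is obtained by contracting a point of an affine restriction given by Theorem~\ref{dhj}.

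\begin{lemma}\label{link}
For all $t \ge 1$ and $n \ge t+3$ there is an integer $m$ with the following property. Let $N \in \cU(\ell)$, and let $X \subseteq S \subseteq E(N)$ satisfy $r_N(X) \le 3$ and $r_N(S) \le t$. Suppose that $R$ spans $N \con X$, that $(N \con X)|R$ is a projective geometry over $\GF(q)$ of rank at least $m$, and that
\begin{equation}\tag{$*$}
X \subseteq \cl_N(E(N)-A) \text{ whenever } S \subseteq A \subseteq E(N) \text{ and } r_N(A \mid X) < r_N(S).
\end{equation}
Then there are sets $C \subseteq E(N)$ and $R' \subseteq R$ such that either
\begin{enumerate}
\item $(N \con C)|R' \cong \PG(n-1,q')$ for some $q'>q$, or
\item $(N \con C)|R' \cong \PG(n-1,q)$, the set $C$ is skew to $S$, and $R'$ spans $S$ in $N \con C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m' = r(N \con X)$ and $R_0 = R - \cl_N(S)$. If $m$ is large, then $N|R_0$ is simple, has at least $q^{m'-1} - q^t \ge q^{m'-2}$ elements, and has rank between $m'$ and $m'+3$. By Theorem~\ref{dhj} with $\beta = q^{-5}$, either the first outcome holds or there is a set $Q \subseteq R_0$ with $N|Q \cong \AG(n,q)$. Assume the latter.

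Suppose that $(A,A')$ is a partition of $E(N)$ with $S \subseteq A$, $Q \subseteq A'$ and $\lambda_N(A) < r_N(S)$. Since $X \subseteq A$,
\[ r_N(A \mid X) + r_N(A' \mid X) - m' \le \lambda_N(A) < r_N(S) \le t. \]
A projective geometry is not the union of two proper flats, so $A$ or $A'$ spans $N \con X$. As $r_N(A' \mid X) \ge n-2 \ge t$, the set $A$ does not. Hence $A'$ does, and $r_N(A \mid X) < r_N(S)$. By $(*)$, the set $A'$ spans $X$, and so spans $N$. But then $\lambda_N(A) = r_N(A) \ge r_N(S)$, a contradiction.

Theorem~\ref{linking} now gives a set $C_0$, skew to $S$ and to $Q$, such that $Q$ spans $S$ in $N \con C_0$. Choose $x \in Q$ that is not spanned by $S$ in $N \con C_0$, and let $C = C_0 \cup \{x\}$. Contracting a point of $\AG(n,q)$ and simplifying gives $\PG(n-1,q)$, so the second outcome holds.
\end{proof}

Let $k_0 \ge 4$ be an integer that serves as $m$ in Lemma~\ref{link} for $t=5$ and $n=8$. The following lemma is the source of our representations. It says that, next to a suitable geometry, the representability of a set of any rank can be checked in corank three. Its proof assigns a functional to each hyperplane, in the spirit of Tutte [\ref{tutte}]; the first step is related to the unique representability results of [\ref{nonprime}].

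\begin{lemma}\label{glue}
Let $M$ be a matroid and let $(X,Y)$ be a partition of $E(M)$. Suppose that
\begin{enumerate}
\item $(M \con X)|Y$ is loopless, and its simplification is a projective geometry over $\GF(q)$ of rank at least $k_0$;
\item there are sets $Y_1,\dots,Y_5 \subseteq Y$, mutually skew in $M \con X$, each of which spans $X$ in $M$; and
\item $M \con F$ is $\GF(q)$-representable for all $F \subseteq X$ with $r_M(X \mid F) \le 3$.
\end{enumerate}
Then $M|X$ is $\GF(q)$-representable.
\end{lemma}
\begin{proof}
Let $\bF = \GF(q)$. Fix a representation $v \colon Y \to W$ of $(M \con X)|Y$ that spans $W$, and let
\[ Z = \Big\{ z \in \bF^Y : \sum_{y \in Y} z_y v(y) = 0 \Big\}. \]
Every nonzero vector of $W$ is a multiple of some $v(y)$. Hence we can express any $v(y)$ in terms of a fixed basis by removing one coordinate at a time, using relations with at most three terms. So $Z$ is spanned by its \emph{short} vectors, meaning those with at most three nonzero entries.

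Call $F \subseteq X$ \emph{high} if $r_M(X \mid F) \le 3$. For high $F$, a representation $\rho$ of $M \con F$ in a space $W \oplus D$ is \emph{standard} if $\rho(X)$ spans $D$ and $\rho(y) = (v(y),f(y))$ for all $y \in Y$, for some $f\colon Y \to D$. Standard representations exist: take any representation of $M \con F$, and apply the fundamental theorem to its quotient by the span of $X$.

Given a standard $\rho$, write $f(z) = \sum_y z_y f(y)$ for $z \in Z$. Since $Y$ spans $X$, this map $Z \to D$ is surjective. Its dual identifies $D^*$ with a subspace $U_\rho$ of $Z^*$, and each $\rho(x)$ with $x \in X$ becomes a linear functional on $U_\rho$. If $F \subseteq F' \subseteq X$, then factoring out the span of $\rho(F')$ gives a standard representation of $M \con F'$. Its subspace is the common kernel in $U_\rho$ of the functionals $\rho(x)$ with $x \in F'$.

\medskip\noindent\emph{Step 1: $U_\rho$ depends only on $F$.}
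The space $U_\rho$ is the sum of the subspaces obtained as above from the hyperplanes $F' \supseteq F$ of $M|X$. So we may assume that $r_M(X \mid F) = 1$ and $D = \bF$. Let $\rho$ and $\rho'$ be standard representations of $N = M \con F$, with associated maps $f$ and $f'$. Fix a short $z \in Z$ with $f(z) \ne 0$, and let $z' \in Z$ be any short vector. Choose a $4$-dimensional subspace $W_0$ of $W$ containing $v(y)$ for all $y$ in the supports of $z$ and $z'$. Let
\[ S = X \cup \{y \in Y : v(y) \in W_0\}. \]
Then $r_N(S) = 5$. A set $A$ with $r_N(A \mid X) \le 4$ misses one of the $Y_i$, so $(*)$ holds. We apply Lemma~\ref{link}. Since $N$ is $\GF(q)$-representable, the second outcome holds, for some $C$ and $R'$, and $(N \con C)|(S \cup R')$ simplifies to $\PG(7,q)$.

By the fundamental theorem, the representations of this minor induced by $\rho$ and $\rho'$ differ by a semilinear bijection and a rescaling. As $C$ is skew to $S$, we obtain a semilinear bijection $\sigma$ of $W_0 \oplus \bF$ that takes $\rho(e)$ to a nonzero multiple of $\rho'(e)$ for each $e \in S$. This map preserves the summand $\bF$, and the map that it induces on $W_0$ preserves every $1$-dimensional subspace. So the induced map is a scalar multiplication, which we may take to be the identity. Thus $\sigma(u,a) = (u, \mu a + l(u))$ for some $\mu \ne 0$ and some linear functional $l$, and $f'(y) = \mu f(y) + l(v(y))$ for all $y \in S \cap Y$. It follows that $f'(z) = \mu f(z)$ and $f'(z') = \mu f(z')$. The first equation shows that $\mu$ is independent of $z'$. Hence $f' = \mu f$ on $Z$, which completes Step 1.

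\medskip
We now write $U[F]$ for $U_\rho$. By the description of these spaces as common kernels, $U[F'] \subseteq U[F]$ and
\begin{equation}\label{meet}
U[F'] \cap U[F \cup \{x\}] = U[F' \cup \{x\}]
\end{equation}
whenever $F$ is high, $F \subseteq F' \subseteq X$ and $x \in X$. Moreover, if $B$ is a basis of $M|X$ and $T \subseteq B$ has $|T| \le 3$, then $U[B-T]$ is the direct sum of the $1$-dimensional spaces $U[B-b]$ with $b \in T$. Let $V_B$ be the external direct sum of the $U[B-b]$ over all $b \in B$. We regard each of these spaces $U[B-T]$ as a subspace of $V_B$.

A linear functional $\theta$ on $V_B$ \emph{fits} an element $x \in X$ if, for each $T \subseteq B$ with $|T| \le 2$, the kernel of $\theta$ on $U[B-T]$ is $U[(B-T) \cup \{x\}]$. The same then holds for $|T| = 3$. Indeed, let $\rho$ be a standard representation of $M \con (B-T)$. By \eqref{meet}, the functionals $\theta$ and $\rho(x)$ have the same kernel on the sum of any two of the three summands of $U[B-T]$, so each is a multiple of the other on $U[B-T]$.

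\medskip\noindent\emph{Step 2: for each $B$ and $x$, some functional on $V_B$ fits $x$.}
If $x$ is a loop, take $\theta = 0$. Otherwise choose $b_0 \in B$ with $x \notin \cl_M(B-b_0)$, and fix a nonzero functional on $U[B-b_0]$. For each $T \subseteq B$ with $b_0 \in T$ and $|T| \le 3$, this has a unique extension $\theta_T$ to $U[B-T]$ with kernel $U[(B-T) \cup \{x\}]$. By \eqref{meet} and uniqueness, these extensions agree under restriction. Define $\theta$ on $U[B-b]$ to be $\theta_{\{b_0,b\}}$. Then $\theta$ extends every $\theta_T$. Each subset of $B$ of size at most $2$ lies in such a set $T$, so $\theta$ fits $x$ by \eqref{meet}.

\medskip\noindent\emph{Step 3: for any two bases $B$ and $B'$, there is an isomorphism $\pi \colon V_{B'} \to V_B$ such that $\theta\pi$ fits $x$ whenever $\theta$ fits $x$.}
By basis exchange, we may assume that $B' = (B-b) \cup \{e\}$. We have $U[B'-e] = U[B-b]$, and $U[B'-d] \subseteq U[B-\{b,d\}]$ for each $d \in B \cap B'$. These inclusions define a linear map $\pi \colon V_{B'} \to V_B$. Let $T' \subseteq B'$ satisfy $e \in T'$ and $|T'| \le 3$, and put $T = (T'-e) \cup \{b\}$. Then $B'-T' = B-T$, and $\pi$ restricts to the identity from $U[B'-T'] \subseteq V_{B'}$ to $U[B-T] \subseteq V_B$. Hence $\pi$ is surjective, and so is an isomorphism. If $\theta$ fits $x$, then $\theta\pi$ has the required kernel on each such $U[B'-T']$. Every subset of $B'$ of size at most $2$ lies in such a set $T'$, so $\theta\pi$ fits $x$ by \eqref{meet}.

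\medskip
Finally, fix a basis $B_0$, and for each $x \in X$ choose a functional $\theta_x$ on $V_{B_0}$ that fits $x$. Let $B$ be any basis, and let $\pi \colon V_B \to V_{B_0}$ be given by Step 3. Then $\theta_x\pi$ vanishes on $U[B-b]$ if and only if $x \in \cl_M(B-b)$. So the $\theta_b$ with $b \in B$ form a basis of $V_{B_0}^*$, and for $x \in X-B$ the functional $\theta_x$ is a combination of those $\theta_b$ for which $b$ is in the fundamental circuit of $x$. Every circuit is a fundamental circuit for some basis, so $x \mapsto \theta_x$ represents $M|X$.
\end{proof}

For real $w>0$, a \emph{$(q,m,w)$-scaffold} in $M$ is a pair $(C,R)$ of subsets of $E(M)$ such that $(M \con C)|R$ is a projective geometry over $\GF(q)$ of rank at least $m$, and each element of $R$ lies in a parallel class of $M \con C$ of size at least $w$. Contraction cannot shrink the parallel class of an element that remains a nonloop. So any geometry obtained by contracting further and restricting to a subset of $R$ gives a scaffold with the same $w$.

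\begin{lemma}\label{start}
For each $m \ge 2$ there is a constant $c$ with the following property. If $M \in \cU(\ell)$ has rank $r \ge 1$ and $w = |M|/(cr^3)$, then $M$ has a set of rank at most $1$ and size at least $w$, or a $(q,m,w)$-scaffold for some $q$.
\end{lemma}
\begin{proof}
Let $\alpha$ be given by Theorem~\ref{grt} for $n=m$, let $c = 3 + \alpha\ell$, and suppose that neither outcome holds. Let $\{b_1,\dots,b_r\}$ be a basis and let $M_i = M \con \{b_1,\dots,b_i\}$. Call a parallel class \emph{large} if it has at least $w$ elements, and call a nonloop \emph{light} if its class is not large. By Theorem~\ref{grt}, each $M_i$ has at most $\alpha r^2$ large classes.

All but at most $w$ elements are light in $M_0$, and none is light in $M_r$. Consider an element that is light in $M_{i-1}$ but not in $M_i$. Either it is in the class of $b_i$ in $M_{i-1}$, or it lies in a large class of $M_i$. The first case accounts for at most $w$ elements. Each class of $M_i$ is the union of at most $\ell$ classes of $M_{i-1}$, so the second accounts for at most $\alpha r^2 \ell w$. Therefore $|M| \le w + r(w + \alpha\ell r^2 w) < cr^3w$, a contradiction.
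\end{proof}

Fix an integer $k \ge k_0$. We say that $M$ is \emph{$w$-good} if there are sets $I \subseteq X \subseteq E(M)$ and $Y_0 \subseteq E(M)$ such that $|X|,|Y_0| \ge w$, the matroid $(M \con I)|X$ is $\ell$-representable, and
\[ |I| \le 8\min\big(r(M)/k,\; r(M) - r_M(Y_0)\big). \]

\begin{lemma}\label{induction}
For each $q$ and all integers $h,t \ge 0$, there are constants $m$ and $c$ with the following property. Suppose that $M \in \cU(\ell)$ has a $(q,m,w)$-scaffold $(C,R)$, and that some set $S \subseteq \cl_{M \con C}(R)$ has rank at most $t$ and $q$-height at least $h$ in $M \con C$. Then $M$ is $(w/c)$-good.
\end{lemma}
\begin{proof}
We use downward induction on $q$. Choose $m_1 \ge 2$ and $c_1 \ge 1$ that work for $(q',0,0)$ for every $q'$ with $q<q' \le \ell$; there may be no such $q'$. Let $h_1$ be given by Lemma~\ref{stack} for $n = m_1$. If $h \ge h_1$, take $m = h_1+2$ and $c=c_1$. Lemma~\ref{stack}, applied to the restriction of $M \con C$ to the closure of $R$, gives a $(q',m_1,w)$-scaffold with $q'>q$, as required.

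For $h<h_1$ we use downward induction on $h$. Let $t' = t+5k+3$, and let $m_2$ and $c_2$ work for $(q,h+1,t')$. Let $m_3$ be given by Lemma~\ref{link} for $t'$ and $n = \max(m_1,m_2,t'+3)$. We take
\[ m = \max(m_3+1,\,t+8k+1), \qquad c = \ell^4\max(c_1,c_2). \]

Write $M_0 = M \con C$ and $r = r(M)$. For $A \subseteq R$, let $P(A)$ be the union of the parallel classes of $M_0$ that meet $A$. Choose a set $\Omega \subseteq R$ of size $8k+1$ that is independent in $M_0 \con S$. For a uniformly random ordering $x_1,x_2,\dots$ of $\Omega$, the expected value of
\[ r_M\big(P(\{x_j\}) \mid P(\{x_1,\dots,x_{j-1}\})\big) \]
is non-increasing in $j$, by submodularity and symmetry. These values sum to at most $r$, so the one with $j=k+1$ is at most $r/k$. By averaging, we can partition $\Omega$ into a singleton $\{x_0\}$ and $k$-element sets $\Omega_1,\dots,\Omega_8$ so that $X = P(\{x_0\})$ and $Y_i = P(\Omega_i)$ satisfy
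\[ \sum_{i=1}^8 r_M(X \mid Y_i) \le 8r/k. \]

Let $I_i$ be a basis of $X$ in $M \con Y_i$, and let $I = I_1 \cup \dots \cup I_8$. Let $Y_0$ be whichever of $Y_1,\dots,Y_8$ has least rank in $M$. Then $|X|,|Y_0| \ge w$, and $|I|$ satisfies the bound in the definition of goodness. We may therefore assume that $(M \con I)|X$ is not $\GF(q)$-representable.

Let $J$ be a basis of $C$ in $M \con X$, and let $M_1 = M \con (I \cup J)$. Since $J$ is skew to $X$ in $M$, we have $M_1|X = (M \con I)|X$. Also $M_1 \con X = M_0 \con x_0$, and each of $Y_1,\dots,Y_8$ spans $X$ in $M_1$. Let
\[ Y = P\big(R \cap \cl_{M_0}(\Omega_1 \cup \dots \cup \Omega_5)\big). \]
Then $(M_1 \con X)|Y = M_0|Y$ is loopless and simplifies to $\PG(5k-1,q)$, and $Y_1,\dots,Y_5$ are mutually skew in it. By Lemma~\ref{glue}, there is a set $F \subseteq X$ with $r_{M_1}(X \mid F) \le 3$ such that $(M_1 \con F)|(X \cup Y)$ is not $\GF(q)$-representable.

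Let $N$ be the restriction of $M_1 \con F$ to $\cl_{M_0}(R)$, and let $S' = S \cup X \cup Y$. Note that $r_N(X) \le 3$ and $r_N(S') \le t'$, and that $N \con X$ is the restriction of $M_0 \con x_0$ to $\cl_{M_0}(R)$. Since $S$ is skew to $\Omega$ in $M_0$, we have $(N \con (X \cup Y))|S = M_0|S$. Taking $X \cup Y$ as the first set of a chain, we see that $S'$ has $q$-height at least $h+1$ in $N$.

We next check $(*)$ for $N$, $X$ and $S'$. The set $\Omega_6 \cup \Omega_7 \cup \Omega_8$ is independent in $N \con S'$. So if $A \supseteq S'$ meets each of $Y_6$, $Y_7$ and $Y_8$, then
\[ r_N(A \mid X) \ge r_N(S' \mid X) + 3 \ge r_N(S'). \]
If instead $A$ misses one of these three sets, then $E(N)-A$ spans $X$. Thus $(*)$ holds.

Let $R_1$ be a hyperplane of $M_0|R$ that does not contain $x_0$. For $x \in R_1$, the set $P(\{x\})$ consists of at least $w$ nonloops of $N$ and has rank at most $4$ in $N$. By Theorem~\ref{kungthm}, it contains an element whose parallel class in $N$ has size at least $w/\ell^4$. Let $R_2$ consist of one such element for each $x \in R_1$. Then $R_2$ spans $N \con X$, and $(N \con X)|R_2$ is a projective geometry over $\GF(q)$ of rank at least $m_3$.

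Lemma~\ref{link}, applied to $N$, $X$, $S'$ and $R_2$, now gives sets $C'$ and $R' \subseteq R_2$. Put $C'' = I \cup J \cup F \cup C'$. In the first outcome, $(C'',R')$ is a $(q',m_1,w/\ell^4)$-scaffold in $M$ with $q'>q$. In the second, it is a $(q,m_2,w/\ell^4)$-scaffold, the set $R'$ spans $S'$ in $M \con C''$, and $(M \con C'')|S' = N|S'$ has rank at most $t'$ and $q$-height at least $h+1$. In both cases $M$ is $(w/c)$-good by induction.
\end{proof}

We can now prove a statement that contains both main results.

\begin{theorem}\label{maintech}
For each $k \ge k_0$ there is a constant $c \ge 2$ such that every $M \in \cU(\ell)$ of rank $r \ge 1$ is $|M|/(cr^3)$-good.
\end{theorem}
\begin{proof}
Choose $m \ge 2$ and $c' \ge 1$ that work in Lemma~\ref{induction} for $(q,0,0)$ for every $q$. Apply Lemma~\ref{start} with this $m$, and let $w$ be as in that lemma. If $M$ has a set $X$ of rank at most $1$ and size at least $w$, then $M$ is $w$-good, with $I = \varnothing$ and $Y_0 = E(M)$. Otherwise $M$ has a $(q,m,w)$-scaffold, and is $(w/c')$-good by Lemma~\ref{induction} with $S = \varnothing$.
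\end{proof}

Theorem~\ref{main} follows on taking $k \ge \max(k_0,8/\delta)$.

\begin{proof}[Proof of Theorem~\ref{main2}]
We may assume that $M$ is nonempty. Let $c_0$ be given by Theorem~\ref{maintech} for $k=k_0$, and let $\eta = 1/(c_0r^3)$. Choose $A \subseteq E(M)$ to maximise $|A|\,\eta^{8r_M(A)/s}$. Comparison with $E(M)$ gives $|A| \ge \eta^{8r/s}|M|$. Comparison with a set $Y_0 \subseteq A$ of size at least $\eta|A|$ gives $8(r_M(A) - r_M(Y_0)) \le s$.

If $r_M(A) = 0$, take $X = A$ and $I = \varnothing$. Otherwise $M|A$ is $\eta|A|$-good, so there are sets $I \subseteq X \subseteq A$ such that $|I| \le s$, $|X| \ge \eta|A|$, and $(M|X) \con I$ is $\ell$-representable. In both cases $|X| \ge \eta^{9r/s}|M|$, which gives the theorem.
\end{proof}

\section{Restrictions and Circuits}

It remains to deduce Theorems~\ref{partition} and~\ref{girth}. For the first, we remove the need to contract $I$ by passing to a subset that is skew to it. The following is a simple variant of a lemma of Geelen and Kabell [\ref{gk}].

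\begin{lemma}\label{skew}
Let $M \in \cU(\ell)$, let $I \subseteq E(M)$ have rank at most $s$, and let $X \subseteq E(M) - \cl_M(I)$. Then some subset of $X$ of size at least $\ell^{-s-1}|X|$ is skew to $I$.
\end{lemma}
\begin{proof}
We use induction on $|X|$, the empty case being trivial. Let $x \in X$ and $X_1 = X \cap \cl_M(I \cup \{x\})$. By Theorem~\ref{kungthm}, $X_1$ contains a set $P$ of rank $1$ with $|P| \ge \ell^{-s-1}|X_1|$. The set $X-X_1$ is disjoint from $\cl_{M \con P}(I)$, so it has a subset $X'$ of size at least $\ell^{-s-1}|X-X_1|$ that is skew to $I$ in $M \con P$. Since $P$ is skew to $I$ in $M$, so is $P \cup X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partition}]
Let $s = \lceil \sqrt{r\log r}\,\rceil$, so $1 \le s \le r$. Let $M \in \cU(\ell)$ be simple and nonempty, of rank at most $r$. Theorem~\ref{main2} gives sets $I \subseteq X$ such that $|I| \le s$, $|X| \ge e^{-O(s)}|M|$, and $(M|X) \con I$ is $\ell$-representable.

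If $|X| \le 2\ell^s$, let $X'$ consist of any one element of $M$. Otherwise $|X - \cl_M(I)| \ge |X|/2$ by Theorem~\ref{kungthm}, and Lemma~\ref{skew} gives a set $X' \subseteq X - \cl_M(I)$, skew to $I$, with $|X'| \ge \ell^{-s-1}|X|/2$. In either case $M|X'$ is $\ell$-representable and $|X'| \ge e^{-c's}|M|$, where $c'$ depends only on $\ell$.

Delete $X'$ and repeat. Since $|M| \le \ell^r$, no elements remain after $O(re^{c's})$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{girth}]
Let $M \in \cU(\ell)$ have rank $r$, and let $t$ be an integer with $1 \le t \le r$ such that $M$ has no circuit of size at most $3t$. Suppose that $I \subseteq X \subseteq E(M)$, that $|I| \le t$, and that $(M|X) \con I$ is $\ell$-representable. This matroid, on ground set $X-I$, has no circuit of size at most $2t$. In a representation over a field of order at most $\ell$, distinct $t$-subsets of $X-I$ therefore have distinct sums. Hence $\binom{|X-I|}{t} \le \ell^r$, and so
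\begin{equation}\label{hamming}
|X| \le t + t\ell^{r/t} \le 2r\ell^{r/t}.
\end{equation}

For the first part we may assume that $\delta \le 1$ and, by Theorem~\ref{kungthm}, that $\delta r \ge 8$. Let $t = \lfloor \delta r/4 \rfloor$, so $t \ge \delta r/8$. Take $I$ and $X$ from Theorem~\ref{main}, applied with $\delta/8$ in place of $\delta$. Then \eqref{hamming} gives $|M| \le cr^3|X| \le 2c\ell^{8/\delta}r^4$.

For the second part, the case $g=3$ follows from Theorem~\ref{kungthm}. If $g \ge 4$, let $t = \lfloor (g-1)/3 \rfloor$, so $t \ge g/6$. Take $I$ and $X$ from Theorem~\ref{main2} with $s=t$. Then \eqref{hamming} gives
\[ |M| \le (2r)^{cr/t} \cdot 2r\ell^{r/t} = (2r)^{O(r/g)}. \qedhere \]
\end{proof}

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{fy}
B. Frederickson, L. Yepremyan,
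Generic solutions to symmetric linear equations,
arXiv:2610.02177.

\item\label{planar}
J. Geelen, B. Gerards, G. Whittle,
Excluding a planar graph from $\GF(q)$-representable matroids,
J. Combin. Theory Ser. B 97 (2007), 971--998.

\item\label{nonprime}
J. Geelen, B. Gerards, G. Whittle,
On inequivalent representations of matroids over non-prime fields,
J. Combin. Theory Ser. B 100 (2010), 740--743.

\item\label{gk}
J. Geelen, K. Kabell,
Projective geometries in dense matroids,
J. Combin. Theory Ser. B 99 (2009), 1--8.

\item\label{gkw}
J. Geelen, J.P.S. Kung, G. Whittle,
Growth rates of minor-closed classes of matroids,
J. Combin. Theory Ser. B 99 (2009), 420--427.

\item\label{line}
J. Geelen, P. Nelson,
The number of points in a matroid with no $n$-point line as a minor,
J. Combin. Theory Ser. B 100 (2010), 625--630.

\item\label{exp}
J. Geelen, P. Nelson,
On minor-closed classes of matroids with exponential growth rate,
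Adv. in Appl. Math. 50 (2013), 142--154.

\item\label{dhjpaper}
J. Geelen, P. Nelson,
A density Hales-Jewett theorem for matroids,
J. Combin. Theory Ser. B 112 (2015), 70--77.

\item\label{stacks}
J. Geelen, P. Nelson,
Projective geometries in exponentially dense matroids. I,
J. Combin. Theory Ser. B 113 (2015), 208--219.

\item\label{spanning}
J. Geelen, P. Nelson,
The structure of matroids with a spanning clique or projective geometry,
J. Combin. Theory Ser. B 127 (2017), 65--81.

\item\label{kung}
J.P.S. Kung,
Extremal matroid theory, in: Graph Structure Theory (Seattle WA, 1991),
Contemporary Mathematics 147, American Mathematical Society, Providence RI, 1993, pp.~21--61.

\item\label{denser}
P. Nelson,
Matroids denser than a projective geometry,
arXiv:1409.0779.

\item\label{oxley}
J.G. Oxley,
Matroid Theory (2nd edition),
Oxford University Press, New York, 2011.

\item\label{tutte}
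W.T. Tutte,
A homotopy theorem for matroids, I, II,
Trans. Amer. Math. Soc. 88 (1958), 144--174.

\end{list}

\end{document}
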